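\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{Notation}[theorem]{Notations}
\numberwithin{equation}{subsection}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\C{\mathbb C_p}
\def\O{\mathcal O}
\def\M{\mathfrak M}
\def\MM{\mathbb M}
\def\gs{\mathfrak S}
\def\gm{\mathfrak m}
\def\CA{\mathcal A}
\def\CD{\mathcal D}
\def\CE{\mathcal E}
\def\CH{\mathcal H}
\def\CW{\mathcal W}
\def\CX{\mathcal X}
\def\hH{\widehat H}
\def\hot{\mathbin{\widehat\otimes}}
\def\e{{\underline\epsilon}}
\def\upi{{\underline\pi}}
\def\dR{{\mathrm{dR}}}
\def\st{{\mathrm{st}}}
\def\cris{{\mathrm{cris}}}
\def\inv{{\mathrm{inv}}}
\def\ur{{\mathrm{ur}}}
\def\an{{\mathrm{an}}}
\def\et{{\mathrm{\acute et}}}
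\def\Fil{\mathrm{Fil}}
\def\GL{\mathrm{GL}}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Comparison theorems for completed de Rham cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\hH^1$ be the completed cohomology of modular curves. We prove that $(\hH^1\hot B^+_\dR)^{G_{\Q_p}}$ is the completion of the de Rham cohomology of the modular tower with respect to canonical lattices, although the same statement fails in degree $0$. For every Shimura variety, we show that the completed limit of the Kisin modules of the middle cohomology is almost isomorphic to completed cohomology tensored with $W(R)$, and we compute its de Rham and crystalline specializations. Finally we answer a question of Tong Liu by showing that his completed de Rham and semi-stable cohomologies are not admissible.
\end{abstract}

\maketitle
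\tableofcontents

\section{Introduction}

Let $p$ be any prime, $K$ a finite extension of $\Q_p$ and $G_K:=\gal(\overline K/K)$. Write $A=W(R)$ for Fontaine's ring $A_{\inf}$, and $\xi$ for a generator of the kernel of $\theta:A\to\O_{\C}$. A \emph{de Rham lattice of height $r$} is a $G_K$-stable $\Z_p$-lattice $L$ in a de Rham representation such that the filtration of $D_\dR(L):=(L\otimes B_\dR)^{G_K}$ jumps only in degrees $0,\dots,r$. Kisin's theory \cite{Kis} applies to $L$ once we choose a field over which $L$ is semi-stable and a uniformizer of that field. Liu \cite{Liu} proved that the resulting submodule $\MM(L)\subset L\otimes A$ is independent of these choices. So are its specializations
\[
M_\dR(L):=\MM(L)/\xi\ \subset\ \C\otimes_KD_\dR(L),\qquad M_\st(L):=\MM(L)\otimes_AW(\overline\F_p).
\]
One can therefore follow these modules through a tower whose reduction gets worse at each step.

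Let $(Y_n)$ be a tower of Shimura varieties of dimension $d$ over $K$, with fixed tame level and with level at $p$ shrinking to $1$. Put $L_n:=H^d_\et(Y_{n,\overline K},\Z_p)/\text{torsion}$, and let $\hH^d$ be the $p$-adic completion of $\varinjlim L_n$. This is Emerton's completed cohomology \cite{Em1} modulo torsion (Proposition \ref{prop:W}). For a functor $M$ on de Rham lattices, set
\[
\hH(M):=\text{the $p$-adic completion of }\varinjlim\nolimits_nM(L_n).
\]
Is there a comparison theorem between $\hH^d$ and a completion of this kind of de Rham cohomology? Liu asked this for modular curves in \cite[Question 4.3.2]{Liu}. He also asked whether two completions that he constructed are admissible representations of $\GL_2(\Q_p)$.

Our main result uses the functors $M_k(L):=(L\otimes A/\xi^k)^{G_K}$. For $k>r$, the module $M_k(L)$ is a lattice in $D_\dR(L)$.

\begin{theorem}\label{main1}
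Let $(Y_n)$ be the tower of modular curves over $\Q_p$, of any tame level. For every $k\ge1$ the natural map
\[
\hH(M_k)\longrightarrow(\hH^1\hot A/\xi^k)^{G_{\Q_p}}
\]
is an isomorphism. Hence the completion $\hH^1_\dR:=\varprojlim_k\hH(M_k)[\frac1p]$ of $\varinjlim H^1_\dR(Y_n/\Q_p)$ satisfies
\[
\hH^1_\dR\simeq(\hH^1\hot B^+_\dR)^{G_{\Q_p}}.
\]
\end{theorem}

Conversely, $\hH^1\hot B^+_\dR$ can be recovered from $\hH^1_\dR$; see Theorem \ref{thm:refined}. Theorem \ref{main1} is not formal, because it fails for $H^0$. There it would say that $F_\infty=\Q_p(\mu_{p^\infty})$ is dense in $(B^+_\dR)^{G_{F_\infty}}$, and this is false already modulo $\Fil^2$ by a result of Colmez (see \cite{IZ} and \cite{Ber}). In degree $1$ the missing elements come from the supersingular locus.

For the lattices that come from Kisin modules, we can treat all Shimura varieties.

\begin{theorem}\label{main2}
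Let $(Y_n)$ be the tower attached to any Shimura datum.
\begin{enumerate}
\item The map $\varinjlim\MM(L_n)\to\varinjlim L_n\otimes A$ becomes an almost isomorphism after $(p,\xi)$-adic completion.
\item The map $\theta:\hH(M_\dR)\to\hH^d\hot\O_{\C}$ is injective, and its cokernel is killed by the maximal ideal of $\O_{\C}$. In particular
$\hH(M_\dR)[\frac1p]\simeq\hH^d\hot\C$.
\item The image of $\varinjlim H^d_\dR(Y_{n,\overline K}/\overline K)$ is dense in $\hH^d\hot B^+_\dR$.
\item The positive slope part of $\varinjlim M_\st(L_n)$ is $p$-divisible, and $\hH(M_\st)\simeq\hH^d_\ur\hot W(\overline\F_p)$. Here $\hH^d_\ur\subset\hH^d$ is the closure of the potentially unramified subrepresentations of the $L_n$.
\end{enumerate}
\end{theorem}

By functoriality, all these maps respect the Hecke actions, including the action of the group at $p$. Part (4) shows that for modular curves $\varinjlim M_\st(L_n)$ is not $p$-adically separated, a point left open at the end of \cite[\S4.3]{Liu}.

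Liu's question on admissibility concerns two other functors, $\tilde M_\inv$ and $M^\ur_\inv$, which are defined using the ring $A_\st$. We recall them in \S\ref{sec:app}.

\begin{theorem}\label{main3}
For modular curves, neither of the unitary representations $\hH(\tilde M_\inv)[\frac1p]$ and $\hH(M^\ur_\inv)[\frac1p]$ of $\GL_2(\Q_p)$ is admissible. The first one maps to $(\hH^1\hot\C)^{G_{\Q_p}}$ with dense image.
\end{theorem}

Comparison theorems in the modular tower were obtained for the ordinary part by Ohta \cite{Oht} and Cais \cite{Cai}, and de Rham comparison maps in finite slope were constructed by Andreatta and Iovita \cite{AI}. For the whole of completed cohomology, Scholze \cite{Sch2} identified the extension of scalars to $\O_{\C}$ with coherent cohomology at infinite level, and He \cite{He} extended this to all Shimura varieties. That is the geometric input of Theorem \ref{main2}. The case $k=1$ of Theorem \ref{main1} is essentially contained in \cite{Sch2} and in the work of Rodr\'iguez Camargo \cite{RC}; the new content is the case $k\ge2$. Pan \cite{Pan1,Pan2} computed the Sen and Fontaine operators on the locally analytic vectors of $\hH^1$, whereas we study the Banach space itself. The model for our density statements is Colmez's theorem that $\overline\Q_p$ is dense in $B^+_\dR$ \cite{Col}. From its proof we take the idea of approximating elements of $\Fil^k$ by highly ramified algebraic numbers.

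In \S2 we recall what we need about Kisin modules and Shimura varieties, and state more precise forms of the first two theorems. In \S3 we prove Theorem \ref{main1} and the first three parts of Theorem \ref{main2}. In \S4 we prove Theorem \ref{main2} (4) and Theorem \ref{main3}.

\section{Preliminaries and precise statements}

\subsection{Kisin modules of de Rham lattices}

Let $R$ be the tilt of $\O_{\C}$, with maximal ideal $\gm_R$. Fix $\e=(\zeta_{p^n})_n\in R$, and put
\[
\mu:=[\e]-1,\qquad\xi:=\mu/\varphi^{-1}(\mu),\qquad t:=\log[\e].
\]
Since $\theta(\varphi^{-1}(\mu))=\zeta_p-1$, the element $\varphi^{-1}(\mu)$ is a unit of $B^+_\dR$. We write $A_k:=A/\xi^k$ and $B_k:=A_k[\frac1p]=B^+_\dR/\Fil^k$.

Let $L$ be a de Rham lattice of height $r$, and set
\[
\Xi(L):=B^+_\dR\otimes_KD_\dR(L)\subset L\otimes B^+_\dR.
\]
Then $\Xi(L)\supset L\otimes\Fil^rB^+_\dR$ and $\theta(D_\dR(L))=(L\otimes\C)^{G_K}$.

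Choose a finite extension $F/K$ over which $L$ is semi-stable, with residue field $k_F$. Choose a uniformizer $\pi$ of $F$, with Eisenstein polynomial $E(u)$, and a system $\upi\in R$ of $p$-power roots of $\pi$. Embed $\gs:=W(k_F)[\![u]\!]$ in $A$ by $u\mapsto[\upi]$. Let $\M$ be the Kisin module attached to $L^\vee|_{G_F}$, in the contravariant convention of \cite{Liu}. We regard $\M^*:=\gs\otimes_{\varphi,\gs}\M$ as a submodule of $L\otimes A$. Put $z:=[\upi]-\pi\in\Fil^1B^+_\dR$.

\begin{theorem}[Kisin, Liu]\label{review}
\begin{enumerate}
\item The free $A$-module $\MM(L):=A\otimes_\gs\M^*$ embeds in $L\otimes A$ and contains $\mu^r(L\otimes A)$. It satisfies $\varphi(\xi)^r\MM(L)\subset\varphi(\MM(L))\subset\MM(L)$.
\item $\MM(L)$ is independent of $F$ and $\upi$. Hence it is $G_K$-stable and functorial in $L$. The inertia group of $F$ acts trivially on $M_\st(L)$.
\item Inside $L\otimes B^+_\dR$ we have $F[\![z]\!]\otimes_\gs\M^*=F[\![z]\!]\otimes_KD_\dR(L)$. In particular $B^+_\dR\otimes_A\MM(L)=\Xi(L)$.
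\end{enumerate}
\end{theorem}

\begin{proof}
For (1) and (2) see \cite[Theorems 2.1.1, 2.2.1, 3.2.1]{Liu}. By \cite[Theorem 2.3.2 and proof of Lemma 3.1.1]{Liu}, $\M^*$ and $\exp(-\log[\upi]\,N)D_{\st,F}(L)$ generate the same module over Breuil's ring $S[\frac1p]\subset F[\![z]\!]$. Embedding $B_\st$ in $B_\dR$ by $\log[\upi]\mapsto\log(1+z/\pi)$ gives (3).
\end{proof}

Thus $\MM(L)$ is the Breuil--Kisin--Fargues module of the pair $(L,\Xi(L))$, as in \cite{BMS}. By (3), every $m\in\M^*$ is a power series in $z$ with coefficients in $F\otimes_KD_\dR(L)$. The constant terms of these series form an $\O_F$-lattice $M_{\dR,F}(L)$, which is the lattice of \cite[\S4.2]{Liu}. We have $\O_{\C}\otimes_{\O_F}M_{\dR,F}(L)=M_\dR(L)$. So $M_{\dR,F}(L)$ is stable under $\gal(F/K)$ if $F/K$ is Galois.

\begin{lemma}\label{lem:sat}
Write $\MM=\MM(L)$ and $\Xi=\Xi(L)$.
\begin{enumerate}
\item If $x\in\Xi$ and $\xi^sx\in\MM$ for some $s$, then $x\in\MM$.
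\item $\MM=\Xi\cap\varphi^{-1}(\MM)$.
\item The map $\MM/p\to L\otimes R$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
A basis of $\MM$ is a basis of $\Xi$, and $A\cap\xi^sB^+_\dR=\xi^sA$. This gives (1). Then (2) follows from $\xi^r\varphi^{-1}(\MM)\subset\MM\subset\varphi^{-1}(\MM)$. The determinant of $\MM\to L\otimes A$ divides a power of $\mu$, so it is nonzero modulo $p$. This gives (3).
\end{proof}

\begin{Notation}
Unadorned tensor products are over $\Z_p$. For a $p$-adically complete module $N$, we write $N\hot A_k$ for the $p$-adic completion of $N\otimes A_k$. We set $N\hot B_k:=(N\hot A_k)[\frac1p]$ and $N\hot B^+_\dR:=\varprojlim_kN\hot B_k$. An $A$-module is \emph{almost zero} if it is killed by $[a]$ for all $a\in\gm_R$. In $N\otimes B^+_\dR$, the symbol $\Fil^k$ means $N\otimes\xi^kB^+_\dR$. Finally, $F_n:=\Q_p(\zeta_{p^n})$, $F_\infty:=\bigcup_nF_n$ and $\CH:=G_{F_\infty}$.
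\end{Notation}

\subsection{Refinements of Theorems \ref{main1} and \ref{main2}}\label{subsec:refine}

Let $(L_n)$ be any direct system of de Rham lattices of a fixed height $r$. Write $L_\infty$, $\MM_\infty$ and $\Xi_\infty$ for the direct limits of the $L_n$, $\MM(L_n)$ and $\Xi(L_n)$, and $\hat L$ for the $p$-adic completion of $L_\infty$. Consider the condition
\begin{equation}\label{W}
L_\infty\otimes\C=\theta(\Xi_\infty)+L_\infty\otimes\O_{\C}.
\end{equation}
It says that the parts of Hodge--Tate weight $0$ of the $L_n\otimes\C$ have dense image in $\hat L\hot\C$.

\begin{theorem}\label{thm:abstract}
Assume \eqref{W}. Then $L_\infty\otimes B^+_\dR=\Xi_\infty+L_\infty\otimes A$. Moreover $\varphi$ is bijective on $\MM_\infty/p$, and
\[
L_\infty\otimes\gm_R\ \subset\ \MM_\infty/p\ \subset\ L_\infty\otimes R.
\]
\end{theorem}

Now consider modular curves. Fix an open subgroup $K^p\subset\GL_2(\widehat\Z^p)$, and let $\Gamma_n$ be the kernel of $\GL_2(\Z_p)\to\GL_2(\Z/p^n)$. For $n\ge2$, let $Y_n$ be the modular curve of level $K^p\Gamma_n$ over $\Q_p$, and $X_n$ its smooth compactification. The Weil pairing makes them curves over $F_n$, compatibly in $n$. Put
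\[
L_n^\circ:=H^1_\et(Y_n\otimes_{F_n}\overline\Q_p,\Z_p).
\]
This is a de Rham lattice of height $1$ for $G_{F_n}$, and $L_n$ is the induced representation of $G_{\Q_p}$. Therefore
\[
D_\infty:=\varinjlim H^1_\dR(Y_n/\Q_p)=\varinjlim(L_n^\circ\otimes B^+_\dR)^{G_{F_n}}
\]
is a vector space over $F_\infty$. Let $\CW_k^+$ be the $p$-adic completion of $\varinjlim L_n^\circ\otimes A_k$, and set
\[
\CW_k:=\CW_k^+[\tfrac1p],\qquad\CD_k:=\CW_k^{\CH}.
\]
The discrete $G_{\Q_p}$-module $L_\infty\otimes A_k/p^m$ is induced from the $\CH$-module $\CW_k^+/p^m$. So $\hH^1\hot A_k$ is the continuous induction of $\CW_k^+$, and
\begin{equation}\label{shapiro}
(\hH^1\hot A_k)^{G_{\Q_p}}=(\CW_k^+)^\CH,\qquad M_k(L_n)=(L_n^\circ\otimes A_k)^{G_{F_n}}.
\end{equation}

\begin{theorem}\label{thm:refined}
For every $k\ge1$:
\begin{enumerate}
\item the image of $D_\infty$ is dense in $\CD_k$;
\item the natural map $B_k\hot_{B_k^\CH}\CD_k\to\CW_k$ is an isomorphism.
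\end{enumerate}
\end{theorem}

Part (1) implies Theorem \ref{main1}. Indeed, $\varinjlim M_k(L_n)$ is saturated in $\varinjlim L_n^\circ\otimes A_k$. So its completion is its closure in $\CW_k^+$, and every element of the image of $D_\infty$ that lies in $\CW_k^+$ comes from it. By (1) this closure is $(\CW_k^+)^\CH$, and we conclude by \eqref{shapiro}.

\subsection{Some facts on Shimura varieties and modular curves}

Let $(Y_n)$ be a tower of Shimura varieties. Fix a smooth toroidal compactification of the first member, with normal crossings boundary, and let $X_n$ be its normalization in $Y_n$. Let $\CX_n$ be the adic space of $X_{n,\C}$. By the primitive comparison theorem for proper rigid spaces \cite[Theorem 3.17]{Sch1}, the map
\[
H^d_\et(X_{n,\overline K},\Z/p^m)\otimes\O_{\C}\to H^d_\et(\CX_n,\O^+/p^m)
\]
is an almost isomorphism. Passing to the limit in $m$ and restricting to $Y_n$, we get $G_K$-equivariant maps of almost modules
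\begin{equation}\label{alpha}
\alpha_n:H^d_\an(\CX_n,\O^+)\longrightarrow H^d_\et(Y_{n,\overline K},\Z_p)\otimes\O_{\C},
\end{equation}
compatible in $n$. They induce honest maps to the finite free modules $L_n\otimes\O_{\C}$.

\begin{theorem}[He]\label{thm:He}
The map $\varinjlim H^d_\et(X_{n,\overline K},\F_p)\to\varinjlim H^d_\et(Y_{n,\overline K},\F_p)$ is an isomorphism, and the map $\varinjlim H^d_\an(\CX_n,\O^+/p)\to\varinjlim H^d_\et(\CX_n,\O^+/p)$ is an almost isomorphism.
\end{theorem}

\begin{proof}
See \cite[Theorem 1.17, \S1.20, \S1.23]{He}, where the second assertion is phrased in terms of the limit of all integral models. The first holds because the tower is infinitely $p$-ramified along the boundary. The second holds because the completed residue fields at infinite level are perfectoid.
\end{proof}

For modular curves we use three more facts.
\begin{enumerate}
\item[(F1)] $H^1_\et(X_{n,\overline\Q_p},\overline\Q_p)$ is a direct sum of representations $\rho\otimes\sigma^{\Gamma_n}$ of $G_{\Q_p}\times\GL_2(\Z_p)$, where $\sigma$ is the component at $p$ of a cuspidal automorphic representation of weight $2$. The Weil--Deligne representation of $\rho$ corresponds to $\sigma$ under a suitably normalized local Langlands correspondence \cite{Sai}.
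\item[(F2)] The quotient of $L_n[\frac1p]$ by $H^1_\et(X_{n,\overline\Q_p},\Q_p)$ embeds in the space of $\Q_p(-1)$-valued functions on the cusps. Each cusp is rational over an unramified extension of $F_n$, and is fixed by a conjugate of $\left(\begin{smallmatrix}1&\Z_p\\0&1\end{smallmatrix}\right)$ in $\GL_2(\Z_p)$.
\item[(F3)] The map $L_n[\frac1p]\to\hH^1[\frac1p]^{\Gamma_n}$ is an isomorphism \cite[Theorem 7.4.2]{Em2}.
\end{enumerate}

\begin{lemma}\label{lem:ram}
For modular curves, $L_n$ is semi-stable over a finite Galois extension $F/\Q_p$ that contains $F_n$ and whose different satisfies $v_p(\mathfrak D_{F/\Q_p})\le n$. Moreover there is $\lambda\in p^{-1}\O_F$ with $\Tr_{F/F_n}(\lambda)=1$.
\end{lemma}

\begin{proof}
If $\sigma^{\Gamma_n}\ne0$, then $\sigma$ has depth at most $n-1$. The local Langlands correspondence preserves depth (see \cite{BH}). So, by (F1) and (F2), the ramification groups $G_{\Q_p}^s$ with $s>n-1$ act trivially on the Weil--Deligne representation of $L_n$. They also fix $F_n$. Choose a Galois extension $F\supset F_n$ of $\Q_p$ whose absolute inertia group is the kernel of inertia acting on this representation and on $\mu_{p^n}$. Then
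\[
v_p(\mathfrak D_{F/\Q_p})=\int_{-1}^\infty\bigl(1-|\gal(F/\Q_p)^s|^{-1}\bigr)\,ds\le n.
\]
As $v_p(\mathfrak D_{F_n/\Q_p})=n-\frac1{p-1}$, we get $\mathfrak D_{F/F_n}^{-1}\subset p^{-1}\O_F$. This gives $\lambda$.
\end{proof}

\section{The proofs of the comparison theorems}

\subsection{The proof of Theorem \ref{thm:abstract}}

Multiplying \eqref{W} by $\xi^k$ shows that, inside $L_\infty\otimes B^+_\dR$,
\[
\Fil^k\subset\Xi_\infty+L_\infty\otimes A+\Fil^{k+1}.
\]
Since $\Fil^r\subset\Xi_\infty$, we get $L_\infty\otimes B^+_\dR=\Xi_\infty+L_\infty\otimes A$. This is the first assertion.

Multiply this equality by $p\varphi^{-1}(\mu)^r$, which is a unit of $B^+_\dR$. Since $\varphi^{-1}(\MM_\infty)$ contains $\varphi^{-1}(\mu)^r(L_\infty\otimes A)$, we obtain
\[
L_\infty\otimes B^+_\dR=\Xi_\infty+p\,\varphi^{-1}(\MM_\infty).
\]
Now intersect with $\varphi^{-1}(\MM_\infty)$. By Lemma \ref{lem:sat} (2),
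\[
\varphi^{-1}(\MM_\infty)=\MM_\infty+p\,\varphi^{-1}(\MM_\infty).
\]
Applying $\varphi$, we see that $\varphi$ is surjective on $\MM_\infty/p$. By Lemma \ref{lem:sat} (3), $\MM_\infty/p$ is a submodule of $L_\infty\otimes R$, so $\varphi$ is also injective on it.

This submodule contains $(\e-1)^r(L_\infty\otimes R)$ and is stable under $\varphi^{-1}$. So it contains $(\e-1)^{r/p^m}(L_\infty\otimes R)$ for all $m$, and hence it contains $L_\infty\otimes\gm_R$. \qed

\subsection{The proof of Theorem \ref{main2} (1)--(3)}

\begin{prop}\label{prop:W}
Every tower of Shimura varieties satisfies \eqref{W}. Moreover $\hH^d$ is the torsion-free quotient of $\widetilde H^d:=\varprojlim_m\varinjlim_nH^d_\et(Y_{n,\overline K},\Z/p^m)$.
\end{prop}

\begin{proof}
Put $H_\infty:=\varinjlim H^d_\et(Y_{n,\overline K},\Z_p)$. The space $\CX_n$ is spectral of dimension $d$, so $H^{d+1}_\an(\CX_n,\O^+)=0$. Hence $H^d_\an(\CX_n,\O^+)\to H^d_\an(\CX_n,\O^+/p)$ is surjective. By Theorem \ref{thm:He}, the composite
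\[
\varinjlim H^d_\an(\CX_n,\O^+)\xrightarrow{\ \alpha\ }H_\infty\otimes\O_{\C}/p\longrightarrow\varinjlim H^d_\et(Y_{n,\overline K},\F_p)\otimes\O_{\C}
\]
is therefore almost surjective. The second arrow is injective, so both arrows are almost surjective.

We have $H^d_\an(\CX_n,\O^+)[\frac1p]=\C\otimes_KH^d(X_n,\O)$, and $\alpha_n$ is $G_K$-equivariant. So the image of $\alpha_n$ in $L_\infty\otimes\C$ lies in the $\C$-subspace $\theta(\Xi_\infty)$. Thus
\[
p^{1/2}L_\infty\otimes\O_{\C}\subset\theta(\Xi_\infty)+pL_\infty\otimes\O_{\C}.
\]
Rescaling and iterating this inclusion gives \eqref{W}.

Almost surjectivity of the second arrow means that $\varinjlim H^{d+1}_\et(Y_{n,\overline K},\Z_p)$ has no $p$-torsion. So $\widetilde H^d$ is the $p$-adic completion of $H_\infty$. Let $T$ be the torsion submodule of $H_\infty$. Since $H_\infty/T=L_\infty$ is flat, the sequence of completions $0\to\hat T\to\widetilde H^d\to\hH^d\to0$ is exact. The torsion of $\widetilde H^d$ has bounded exponent by admissibility \cite{Em1}, and the image of $T$ is dense in $\hat T$. Hence $\hat T$ is torsion.
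\end{proof}

We can now apply Theorem \ref{thm:abstract}. The map $\MM_\infty\to L_\infty\otimes A$ of flat $A$-modules is an almost isomorphism modulo $p$. By d\'evissage it is one modulo $(p^a,\xi^b)$ for all $a$ and $b$. Inverse limits preserve almost isomorphisms, so we get Theorem \ref{main2} (1).

Taking $b=1$ shows that $\hH(M_\dR)\to\hH^d\hot\O_{\C}$ is an almost isomorphism. Its source has no $p$-torsion, so it is injective. This is (2).

By the first assertion of Theorem \ref{thm:abstract}, $\Xi_\infty=\varinjlim B^+_\dR\otimes_KH^d_\dR(Y_n/K)$ has dense image in each $\hH^d\hot B_k$. Since $\overline K$ is dense in $B_k$ by \cite{Col}, we get (3). \qed

\subsection{A Cauchy estimate for de Rham periods}

To prove Theorem \ref{thm:refined} we need to bound de Rham classes in $L\otimes B_{k+1}$, uniformly in $L$. The next proposition says that they behave like functions of $t$ on a disc of radius $|p^n|$.

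\begin{prop}\label{prop:cauchy}
For every $k\ge0$ there is an integer $b$, depending only on $k$ and $p$, with the following property. Let $L$ be a de Rham lattice that is semi-stable over $F$, where $F/\Q_p$ is Galois and $v_p(\mathfrak D_{F/\Q_p})\le n$. Then
\[
p^bM_{\dR,F}(L)\subset\sum_{j=0}^k(t/p^n)^j\,(L\otimes A)+\Fil^{k+1}.
\]
\end{prop}

\begin{proof}
Put $\eta:=\xi/p^{n+2}$, and let $\CA_s$ be the subring $A[\eta]+\Fil^s$ of $B^+_\dR$. We first claim that $\O_F\subset\CA_s$ for all $s$.

Let $\pi'$ run through the roots of $E$ other than $\pi$. They lie in $F$. The lower ramification breaks of $F/\Q_p$ are at most $v_F(p)/(p-1)$ by \cite[IV, \S2, Exercise 3]{Ser}, so $v_p(\pi-\pi')\le2$. With $y:=z/p^2$ we have
\[
w:=\frac{E([\upi])}{p^2E'(\pi)}=y\prod_{\pi'}\Bigl(1+\frac{p^2}{\pi-\pi'}\,y\Bigr)\in y+y^2\O_F[y].
\]
Hence $y\in w\,\O_F[\![w]\!]$. Suppose that $\O_F\subset\CA_s$, which is trivial for $s=0$. Since $\xi$ divides $E([\upi])$ in $A$ and $E'(\pi)$ divides $p^n$ in $\O_F$, we get $w\in\eta\CA_s$. So $y\in\eta\CA_s+\Fil^{s+1}\subset\CA_{s+1}$, and $\pi=[\upi]-p^2y$ lies in $\CA_{s+1}$. As $\O_F=W(k_F)[\pi]$, the claim follows.

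Now let $x\in M_{\dR,F}(L)$. There is a power series $m(Z)$ with coefficients in $F\otimes_KD_\dR(L)$ such that $m(z)\in\M^*$ and $m(0)=x$. The polynomials $Z^{p^s}-\pi$ are irreducible over $F$. So for $0\le i\le k$ there is $g_i\in G_F$ with $g_i(\upi)=\e^i\upi$. Put
\[
z_i:=g_i(z)=[\e]^i[\upi]-\pi\in\Fil^1.
\]
Then $m(z_i)=g_i(m(z))\in\MM(L)$, and $z_i\in\CA_{k+1}$ by the claim.

For $i\ne i'$ we have $z_i-z_{i'}=\xi a_{ii'}$, where $a_{ii'}\in A$ and $\theta(a_{ii'})=(i-i')(\zeta_p-1)\pi$. Let $a:=\prod_{i<i'}a_{ii'}$, and for $0\le j\le k$ consider the divided difference
\[
m_j:=\sum_{i=0}^jm(z_i)\prod_{\substack{0\le i'\le j\\i'\ne i}}(z_i-z_{i'})^{-1}.
\]
A divided difference of $m$ is a power series in $z_0,\dots,z_j$, so $m_j\in\Xi(L)$. The formula shows that $\xi^jam_j\in\MM(L)$. By Lemma \ref{lem:sat} (1), $am_j\in\MM(L)\subset L\otimes A$. Newton's interpolation formula gives
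\[
x=m(0)\equiv\sum_{j=0}^km_j\prod_{i<j}(-z_i)\mod\xi^{k+1}\Xi(L).
\]
Hence $ax\in L\otimes\CA_{k+1}$.

Finally, $v_p(\theta(a))$ is at most an integer $s$ that depends only on $k$ and $p$. So $p^s\in aA+\xi A$, and $a$ divides $p^{s(k+1)}$ in $A_{k+1}$. Also $\xi/t$ is a fixed element of $B^+_\dR$, so $\eta\in p^{-b'}(t/p^n)A+\Fil^{k+1}$ with $b'$ depending only on $k$ and $p$. The proposition follows.
\end{proof}

\subsection{The proof of Theorem \ref{thm:refined}}

We use the notation of \S\ref{subsec:refine}. For part (1) we may replace $K^p$ by an open normal subgroup, because pullback and trace along the resulting covers are compatible in $n$ and compose to a fixed integer. So we assume in Lemmas \ref{lem:weil} and \ref{lem:key} that $K^p$ is the principal congruence subgroup of some level $N\ge3$ prime to $p$.

\begin{lemma}\label{lem:tate}
The subspace $\theta(D_\infty)$ is dense in $\CD_1$. For $k\ge1$ the sequence
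\[
0\to\CD_1\xrightarrow{\ t^k\ }\CD_{k+1}\to\CD_k\to0
\]
is exact.
\end{lemma}

\begin{proof}
By \cite[\S3.2]{Tat}, every finite Galois extension $F'/F_\infty$ contains an element $\lambda\in p^{-1}\O_{F'}$ of trace $1$. By Proposition \ref{prop:W} and the surjections $L_n\to L_n^\circ$, the $\overline\Q_p$-span of $\theta(D_\infty)$ is dense in $\CW_1$. Given $x\in\CD_1$ and $m\ge1$, choose $F'$ and $y\in F'\cdot\theta(D_\infty)$ with $x-y\in p^m\CW_1^+$. Then $\Tr(\lambda y)\in\theta(D_\infty)$, and
\[
x-\Tr(\lambda y)=\Tr(\lambda(x-y))\in p^{m-1}\CW_1^+.
\]
This proves the density.

As $\CH$ fixes $t$, the exactness follows from $H^1_{\mathrm{cont}}(\CH,\CW_1)=0$. We recall Tate's argument for this. Let $(c_g)$ be a continuous cocycle with values in $\CW_1^+$. Choose $F'$ such that $c_g\in p^2\CW_1^+$ for $g\in G_{F'}$. Put $v:=\sum_hh(\lambda)c_h\in p^{-1}\CW_1^+$, where $h$ runs through representatives of $\CH/G_{F'}$. Then $c_g+gv-v\in p\CW_1^+$ for all $g\in\CH$. Iterating shows that $(c_g)$ is a coboundary.
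\end{proof}

\begin{lemma}\label{lem:lift}
For every $k$ there is an integer $b$, independent of $n$, with the following property. Every $a\in(L_n^\circ\otimes\O_{\C})^{G_{F_n}}$ equals $\theta(x)$ for some $x\in H^1_\dR(Y_n/\Q_p)$ of the form
\[
x\equiv\sum_{j=0}^k(t/p^n)^jx_j\mod\Fil^{k+1},\qquad x_j\in p^{-b}L_n^\circ\otimes A.
\]
\end{lemma}

\begin{proof}
Write $L=L_n^\circ$, and take $F$ and $\lambda$ as in Lemma \ref{lem:ram}. Lift $a$ to $\tilde a\in L\otimes A$. Since $a\in\theta(\Xi(L))$ and $L$ has height $1$, we have $\tilde a\in\Xi(L)$ and $\mu\tilde a\in\MM(L)$. By Lemma \ref{lem:sat} (1), $\varphi^{-1}(\mu)\tilde a\in\MM(L)$. So $pa$ lies in $\theta(\MM(L))=\O_{\C}\cdot\theta(M_{\dR,F}(L))$.

The map $\C\otimes_F(L\otimes\C)^{G_F}\to L\otimes\C$ is injective, so in fact $pa=\theta(x')$ for some $x'\in M_{\dR,F}(L)$. Then $x:=p^{-1}\Tr_{F/F_n}(\lambda x')$ lies in $H^1_\dR(Y_n/\Q_p)\cap p^{-2}M_{\dR,F}(L)$, and $\theta(x)=a$. Now apply Proposition \ref{prop:cauchy}.
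\end{proof}

Next we represent classes by functions on part of the supersingular locus. Let $h\in\Z_p[j]$ be a monic lift of the minimal polynomial of a supersingular $j$-invariant. The function $h(j):X_n\to\mathbb P^1$ is finite. So the rigid curve $X_n$ is covered by the two affinoids $|h(j)|\le|p|$ and $|h(j)|\ge|p|$. Let $U_n$ be their intersection. Let $S_n$ be the ring of functions on $U_n$ whose supremum norm $\|\cdot\|$ is at most $1$, and put $S_\infty:=\bigcup_nS_n$.

The \v Cech map $S_n[\frac1p]\to H^1(X_n,\O)$ is surjective. The Hodge--Tate decomposition identifies $H^1(X_n,\O)$ with $(L_n^\circ\otimes\C)^{G_{F_n}}$ via \eqref{alpha}. An element of $S_n$ defines a class with coefficients in $\O^+$. We thus get compatible surjections
\[
\partial:S_n[\tfrac1p]\to(L_n^\circ\otimes\C)^{G_{F_n}}\qquad\text{with}\qquad\partial(S_n)\subset L_n^\circ\otimes\O_{\C}.
\]

The next lemma is where supersingularity enters. It approximates a root of unity of level $n+c$ by a function of level $n$, with an error independent of $n$.

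\begin{lemma}\label{lem:weil}
For every $c\ge2$ there is a real number $\delta_c<1$ such that for all $n\ge c$ some $g\in S_n$ satisfies $\|1-\zeta_{p^{n+c}}\,g\|\le\delta_c$.
\end{lemma}

\begin{proof}
The moduli scheme $Y(N)_{\Z_p}$ is finite over $\Z_p[j]$, and $j\in S_n$. As $S_n$ is integrally closed in $S_n[\frac1p]$, the universal elliptic curve $\CE$ extends over $S_n$. For the same reason the universal basis of $\CE[p^n]$ extends to sections $P_n,Q_n\in\CE[p^n](S_n)$. We have $pP_{n+1}=P_n$, $pQ_{n+1}=Q_n$ and $e_{p^n}(P_n,Q_n)=\zeta_{p^n}$.

Let $I\subset S_c$ be the finitely generated ideal that defines the locus $P_c=Q_c=0$. At every point of $U_c$ the curve $\CE$ has supersingular reduction, so $P_c$ and $Q_c$ reduce to $0$. By the maximum modulus principle there is $\delta_c<1$ that bounds the norms of a finite set of generators of $I$. Then all elements of $IS_\infty$ have norm at most $\delta_c$.

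Over $S_n/IS_n$ the points $P_n$ and $Q_n$ are killed by $p^{n-c}$. Let $g\in S_n$ be a lift of $e_{p^{n-c}}(P_n,Q_n)^{-1}$. Over $S_{n+c}/IS_{n+c}$ the point $P_{n+c}$ is killed by $p^n$. So the compatibility of the Weil pairings \cite[\S2.8]{KM} gives, in this ring,
\[
\zeta_{p^{n+c}}=e_{p^{n+c}}(P_{n+c},Q_{n+c})=e_{p^n}(P_{n+c},Q_n)=e_{p^{n-c}}(P_n,Q_n).
\]
Hence $1-\zeta_{p^{n+c}}\,g\in IS_{n+c}$.
\end{proof}

\begin{lemma}\label{lem:key}
For $k\ge1$, the closure of the image of $D_\infty$ in $\CD_{k+1}$ contains $t^k\CD_1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:tate}, it suffices to treat the elements $t^k\partial(f)$ with $f\in S_\infty$. Let $b$ be as in Lemma \ref{lem:lift}. For $c\ge2$ put
\[
Z_c:=D_\infty+p^{c-b}\CW_{k+1}^+\subset\CW_{k+1}.
\]
These subgroups are open, hence closed, and their intersection is the closure of $D_\infty$. So we fix $c$ and show that $t^k\partial(f)\in Z_c$.

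Choose $n\ge c$ with $f\in S_n$. Put $l:=n+c$, and take $g\in S_n$ as in Lemma \ref{lem:weil}. Applying Lemma \ref{lem:lift} to $a=\partial(fg)$, we obtain $x$ and $x_0,\dots,x_k$, with $\theta(x_0)=\partial(fg)$. Since $D_\infty$ is an $F_\infty$-vector space, it contains
\[
y:=(-1)^kk!\,p^{lk}\,\zeta_{p^l}\,x.
\]
In $B^+_\dR$ we have $\zeta_{p^l}=[\e^{1/p^l}]\exp(-t/p^l)$. Therefore, in $\CW_{k+1}$,
\[
y=[\e^{1/p^l}]\sum_{i+j\le k}(-1)^{k+i}\,\frac{k!}{i!}\,p^{\,l(k-i)-nj}\,t^{i+j}x_j.
\]
The only term with $i=k$ is $t^k\zeta_{p^l}\theta(x_0)=t^k\partial(\zeta_{p^l}fg)$. If $i<k$, then
\[
l(k-i)-nj\ge c(k-i)\ge c.
\]
After enlarging $b$ once, by an amount depending only on $k$ and $p$, to absorb the denominators of $t,\dots,t^k$ in $B_{k+1}$, we see that all terms with $i<k$ lie in $p^{c-b}\CW_{k+1}^+$. Thus $t^k\partial(\zeta_{p^l}fg)\in Z_c$.

Put $f':=(1-\zeta_{p^l}g)f\in S_\infty$. We have shown that
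\[
t^k\partial(f)\equiv t^k\partial(f')\mod Z_c,\qquad\|f'\|\le\delta_c\|f\|.
\]
Since $\delta_c$ does not depend on $n$, we can repeat the argument with $f'$ in place of $f$. This produces a sequence in $S_\infty$ that tends to $0$. As $\partial$ is bounded and $Z_c$ is closed, $t^k\partial(f)\in Z_c$.
\end{proof}

We now prove Theorem \ref{thm:refined} (1) by induction on $k$. The case $k=1$ is Lemma \ref{lem:tate}. Let $Z$ be the closure of $D_\infty$ in $\CD_{k+1}$. The map $\CD_{k+1}\to\CD_k$ is a surjection of Banach spaces, hence open, and $Z$ contains its kernel by Lemma \ref{lem:key}. So the image of $Z$ in $\CD_k$ is closed. It is dense by induction, and therefore $Z=\CD_{k+1}$.

For (2), write $c_0(B)$ for the space of null sequences in $B$. By (1), $\CD_1$ is a Banach space of countable type over $\hat F_\infty=B_1^\CH$. So it has a bounded basis $(e_i)$, which gives an isomorphism $c_0(\hat F_\infty)\simeq\CD_1$ \cite[\S2.8.2]{BGR}. The induced map $c_0(\C)\to\CW_1$ has dense image by Proposition \ref{prop:W}.

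We check that this map is bounded below. Let $x=\sum a_ie_i$ be a finite sum with coefficients in a finite Galois extension $F'$ of $F_\infty$, and take $\lambda\in p^{-1}\O_{F'}$ of trace $1$. If $a_j\ne0$, then $\Tr(\lambda a_j^{-1}x)\in\CD_1$ has $j$-th coordinate $1$. Hence $|a_j|\le C\|x\|$, where $C$ depends only on the basis. Such sums are dense in $c_0(\C)$, so $c_0(\C)\simeq\CW_1$.

By Lemma \ref{lem:tate} and the open mapping theorem, $(e_i)$ lifts to a bounded family in $\CD_k$. This family defines maps $c_0(B_k^\CH)\to\CD_k$ and $c_0(B_k)\to\CW_k$. They are isomorphisms on the graded pieces of the $t$-adic filtrations, hence isomorphisms. This proves (2), and completes the proofs of Theorems \ref{thm:refined} and \ref{main1}. \qed

\section{Applications to Liu's lattices}\label{sec:app}

\subsection{The lattices $M_\st$}

We prove Theorem \ref{main2} (4). For a de Rham lattice $L$, let $L^\ur\subset L$ be the largest subrepresentation on which inertia acts through a finite quotient. It is saturated in $L$. There is a functorial decomposition $M_\st(L)=M^0(L)\oplus M^{>0}(L)$, where $\varphi$ is bijective on the first summand and topologically nilpotent on the second.

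\begin{lemma}
There is a natural isomorphism $M^0(L)\simeq L^\ur\otimes W(\overline\F_p)$.
\end{lemma}

\begin{proof}
We have $M^0(L)=M_\st(L)^{\varphi=1}\otimes W(\overline\F_p)$. For $x\in\gm_R(\MM(L)/p)$ the sequence $\varphi^m(x)$ tends to $0$. So $\varphi-1$ is bijective on $\gm_R(\MM(L)/p)$, and hence on $W(\gm_R)\MM(L)$. It follows that
\[
M_\st(L)^{\varphi=1}\simeq\MM(L)^{\varphi=1}=L\cap\MM(L).
\]
This lies in $L^\ur$ by Theorem \ref{review} (2). Conversely $L^\ur$ has height $0$, so $L^\ur\subset\MM(L^\ur)\subset\MM(L)$.
\end{proof}

By Theorem \ref{thm:abstract} and Proposition \ref{prop:W}, $\varphi$ is bijective on $\MM_\infty/p$. So it is bijective on $\gm_R(\MM_\infty/p)$ and on the quotient $\varinjlim M_\st(L_n)/p$. On the summand $\varinjlim M^{>0}(L_n)/p$ it is also locally nilpotent, so this summand is zero. Thus $\varinjlim M^{>0}(L_n)$ is $p$-divisible, and $\hH(M_\st)$ is the completion of $\varinjlim L_n^\ur\otimes W(\overline\F_p)$. \qed

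\subsection{The lattices $\tilde M_\inv$}

From now on we consider modular curves. Put $A_\st:=A_\cris[\mathfrak v]$, where $\mathfrak v=\log[\underline\varpi]$ for a uniformizer $\varpi$ of $\Q_p$, and extend $\theta$ to $A_\st$ by $\theta(\mathfrak v)=0$. In covariant form, Liu's functors are
\[
\tilde M_\inv(L):=\bigl(\O_F\otimes_{W(k_F)}(L\otimes A_\st)^{G_F}\bigr)^{\gal(F/\Q_p)},\qquad M_\inv^\ur(L):=\bigcup_F\,(L\otimes A_\st)^{G_F}.
\]
In the first formula $F$ is any finite Galois extension over which $L$ is semi-stable, and in the second $F$ runs through all finite extensions. In \cite{Liu} the two completions are denoted $\widehat{\mathrm H}^1_\dR(K^p)$ and $\widehat{\mathrm H}^{1,W(\bar k)}_\st(K^p)$. The larger coefficient rings allowed there are obtained by extension of scalars. Recall that a unitary representation over $\Q_p$ or $W(\overline\F_p)[\frac1p]$ with unit ball $M$ is \emph{admissible} if $(M/p)^{\Gamma_1}$ has finite dimension over the residue field.

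The map $\theta$ sends $\tilde M_\inv(L_n)$ onto a lattice in $(L_n\otimes\C)^{G_{\Q_p}}$, contained in $L_n\otimes\O_{\C}$. So it induces a continuous map $\hH(\tilde M_\inv)[\frac1p]\to\CD_1$. Its image is dense by Lemma \ref{lem:tate}. In particular the source contains a nonzero vector $v$ fixed by some $\Gamma_n$.

As $L_m$ is induced from $G_{F_m}$, the lattice $\tilde M_\inv(L_m)$ is an $\O_{F_m}$-module. So $\hH(\tilde M_\inv)[\frac1p]$ is a Banach space over $\hat F_\infty$, on which $\GL_2(\Z_p)$ acts semi-linearly through the determinant. The line $\hat F_\infty v$ is a closed $\Gamma_n$-subrepresentation isomorphic to $\hat F_\infty$. It is not admissible over $\Q_p$, because the elements $p/(\zeta_{p^m}-1)$ of $\O_{F_\infty}/p$ are distinct and are all fixed by $1+p\Z_p$. Closed subrepresentations of admissible representations are admissible, so this proves the assertions of Theorem \ref{main3} about $\tilde M_\inv$. \qed

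\subsection{The lattices $M_\inv^\ur$}

Here the obstruction does not come from the connected components. We show that admissibility would force the closure of the principal series part to contain supercuspidal vectors, and that Sen's theory forbids this. The first step is in the spirit of \cite{EP}.

Put
\[
P:=\varinjlim_n\bigcup_m\,(L_n\otimes A_\cris)^{G_{F_m}},\qquad\Pi:=\hat P[\tfrac1p],
\]
where $\hat P$ is the $p$-adic completion. As $P$ is saturated in $L_\infty\otimes A_\cris$, the space $\Pi$ is a closed subspace of $(\hH^1\hot B^+_\cris)^\CH$. It is stable under $G_{\Q_p}\times\GL_2(\Z_p)$.

If $F/F_m$ is finite unramified, Galois descent gives
\[
W(k_F)\otimes(L_n\otimes A_\cris)^{G_{F_m}}=(L_n\otimes A_\cris)^{G_F},
\]
and this module is saturated in $L_n\otimes A_\st$. So $\overline\F_p\otimes P/p$ injects into $\varinjlim M_\inv^\ur(L_n)/p$. It therefore suffices to show that $\Pi$ is not admissible. Suppose that it is.

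For $n\ge3$ identify $\Gamma_{n-1}/\Gamma_n$ with $\mathrm M_2(\F_p)$. Call a character $X\mapsto\zeta_p^{\mathrm{tr}(\beta X)}$ of this group \emph{elliptic} if $\beta$ has no eigenvalue in $\F_p$. Let $\mathbf e_n\in\Q[\Gamma_{n-1}/\Gamma_n]$ be the sum of the idempotents of the elliptic characters.

\begin{lemma}\label{lem:elliptic}
We have $\mathbf e_n\Pi^{\Gamma_n}=0$.
\end{lemma}

\begin{proof}
The idempotent $\mathbf e_n$ is central in $\Q[\GL_2(\Z/p^n)]$. It kills every vector fixed by $\left(\begin{smallmatrix}1&\Z_p\\0&1\end{smallmatrix}\right)$, because an elliptic $\beta$ is not triangular. So it kills the functions on the cusps, and it kills $\sigma^{\Gamma_n}$ for every subquotient $\sigma$ of a principal series.

Put $V:=\mathbf e_nL_n[\frac1p]$. By (F1) and (F2), the Weil--Deligne representation of $V\otimes\overline\Q_p$ is a sum of irreducible representations of dimension $2$. The Weil group acts through an abelian quotient on the vectors fixed by the inertia group of $F_m$, so there are no such nonzero vectors. Thus
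\begin{equation}\label{nocris}
(V\otimes B_\cris)^{G_{F_m}}=0\quad\text{for all }m.
\end{equation}

The Banach space $B^+_\cris$ has an orthonormal basis over $\Q_p$. So (F3) shows that $\Sigma:=\mathbf e_n\Pi^{\Gamma_n}$ lies in $(V\otimes B^+_\cris)^\CH$. By admissibility, $\Sigma$ is a finite-dimensional representation of $\gal(F_\infty/\Q_p)$.

Suppose that $\Sigma\ne0$. The filtration of $B^+_\cris$ is separated, so $\Sigma$ has a nonzero quotient that embeds in some $(V\otimes\C(j))^\CH$. This quotient is finite-dimensional, so it lies in the Sen module of $V(j)$ \cite{Sen}. As $V$ is Hodge--Tate, the standard generator of the Lie algebra of $\gal(F_\infty/\Q_p)$ has an integer eigenvalue $s$ on this quotient, and hence on $\Sigma$. If $x\in\Sigma$ is an eigenvector, then $t^{-s}x$ is fixed by $G_{F_m}$ for large $m$. This contradicts \eqref{nocris}.
\end{proof}

\begin{lemma}\label{lem:growth}
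We have $\dim\Pi^{\Gamma_n}\gg p^{4n}$ as $n\to\infty$.
\end{lemma}

\begin{proof}
There are $\gg p^n$ even primitive Dirichlet characters modulo $p^n$. By the dimension formula, each is the nebentypus of $\gg p^n$ newforms of weight $2$ and level $p^n$. Twist these newforms by all characters modulo $p^n$. The components $\sigma$ at $p$ are principal series attached to two characters of conductor dividing $p^n$. The twisting character is determined by one of these two, so each automorphic representation arises at most twice.

We obtain $\gg p^{3n}$ automorphic representations unramified outside $p$, each with $\dim\sigma^{\Gamma_n}=(p+1)p^{n-1}$. By (F1) their Galois representations are crystalline over $F_n$. So $(L_n\otimes B^+_\cris)^{G_{F_n}}$ has dimension $\gg p^{4n}$, and it injects into $\Pi^{\Gamma_n}$ by (F3).
\end{proof}

Let $\Lambda:=\Z_p[\![\Gamma_2]\!][\frac1p]$, which is a noetherian domain. If $\Pi'$ is an admissible representation of $\Gamma_2$ whose dual has $\Lambda$-rank $s$, a theorem of Harris \cite{Har} gives
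\[
\dim(\Pi')^{\Gamma_n}=s\,[\Gamma_2:\Gamma_n]+O(p^{3n}).
\]
By Lemma \ref{lem:growth}, the dual of $\Pi$ has positive rank. So it admits a nonzero homomorphism to $\Lambda$, whose cokernel is torsion. Dually, there is a $\Gamma_2$-equivariant map $\mathcal C(\Gamma_2,\Q_p)\to\Pi$ from the space of continuous functions, whose kernel $\Pi_0$ satisfies $\dim\Pi_0^{\Gamma_n}=O(p^{3n})$.

By Lemma \ref{lem:elliptic}, $\Pi_0^{\Gamma_n}$ contains $\mathbf e_n\mathcal C(\Gamma_2/\Gamma_n,\Q_p)$. This space has dimension at least $[\Gamma_2:\Gamma_{n-1}]=p^{4n-12}$, which is a contradiction for large $n$. The proof of Theorem \ref{main3} is complete. \qed

\medskip

In dimension $d>1$ we have proved the density of de Rham classes only over $\overline K$. Our descent to the base field uses Lemmas \ref{lem:ram} and \ref{lem:lift}, which are special to modular curves. So the following remains open.

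\begin{question}
Is the image of $\varinjlim H^d_\dR(Y_n/K)$ dense in $(\hH^d\hot B^+_\dR)^{G_K}$ for every Shimura variety of dimension $d\ge1$?
\end{question}

\begin{thebibliography}{BMS}

\bibitem[AI]{AI} F. Andreatta and A. Iovita, \emph{Overconvergent de Rham Eichler--Shimura morphisms}, arXiv:2006.02185.

\bibitem[Ber]{Ber} L. Berger, \emph{K\"ahler differentials and $\mathbf Z_p$-extensions}, arXiv:2304.09739.

\bibitem[BGR]{BGR} S. Bosch, U. G\"untzer and R. Remmert, \emph{Non-Archimedean analysis}, Springer, 1984.

\bibitem[BH]{BH} C. Bushnell and G. Henniart, \emph{The local Langlands conjecture for $\GL(2)$}, Springer, 2006.

\bibitem[BMS]{BMS} B. Bhatt, M. Morrow and P. Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES \textbf{128} (2018).

\bibitem[Cai]{Cai} B. Cais, \emph{The geometry of Hida families I: $\Lambda$-adic de Rham cohomology}, arXiv:1407.5707.

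\bibitem[Col]{Col} P. Colmez, \emph{Une construction de $\mathbf B^+_\dR$}, Rend. Semin. Mat. Univ. Padova \textbf{128} (2012).

\bibitem[Em1]{Em1} M. Emerton, \emph{On the interpolation of systems of eigenvalues attached to automorphic Hecke eigenforms}, Invent. Math. \textbf{164} (2006).

\bibitem[Em2]{Em2} M. Emerton, \emph{A local-global compatibility conjecture in the $p$-adic Langlands programme for $\GL_{2/\Q}$}, Pure Appl. Math. Q. \textbf{2} (2006).

\bibitem[EP]{EP} M. Emerton and V. Pa\v sk\=unas, \emph{On the density of supercuspidal points of fixed regular weight in local deformation rings and global Hecke algebras}, J. \'Ec. polytech. Math. \textbf{7} (2020).

\bibitem[Har]{Har} M. Harris, \emph{$p$-adic representations arising from descent on abelian varieties}, Compositio Math. \textbf{39} (1979); correction, ibid. \textbf{121} (2000).

\bibitem[He]{He} T. He, \emph{Perfectoidness via Sen theory and applications to Shimura varieties}, J. Amer. Math. Soc., doi:10.1090/jams/1060; arXiv:2407.14488.

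\bibitem[IZ]{IZ} A. Iovita and A. Zaharescu, \emph{Galois theory of $B^+_\dR$}, Compositio Math. \textbf{117} (1999).

\bibitem[Kis]{Kis} M. Kisin, \emph{Crystalline representations and $F$-crystals}, in Algebraic geometry and number theory, Progr. Math. \textbf{253}, Birkh\"auser, 2006.

\bibitem[KM]{KM} N. Katz and B. Mazur, \emph{Arithmetic moduli of elliptic curves}, Ann. of Math. Stud. \textbf{108}, Princeton, 1985.

\bibitem[Liu]{Liu} T. Liu, \emph{Compatibility of Kisin modules for different uniformizers}, J. Reine Angew. Math. \textbf{740} (2018). We follow the numbering of the arXiv version of February 2013.

\bibitem[Oht]{Oht} M. Ohta, \emph{On the $p$-adic Eichler--Shimura isomorphism for $\Lambda$-adic cusp forms}, J. Reine Angew. Math. \textbf{463} (1995).

\bibitem[Pan1]{Pan1} L. Pan, \emph{On locally analytic vectors of the completed cohomology of modular curves}, Forum Math. Pi \textbf{10} (2022).

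\bibitem[Pan2]{Pan2} L. Pan, \emph{On locally analytic vectors of the completed cohomology of modular curves II}, arXiv:2209.06366.

\bibitem[RC]{RC} J. E. Rodr\'iguez Camargo, \emph{An integral model of the perfectoid modular curve}, arXiv:2010.03463.

\bibitem[Sai]{Sai} T. Saito, \emph{Modular forms and $p$-adic Hodge theory}, Invent. Math. \textbf{129} (1997).

\bibitem[Sch1]{Sch1} P. Scholze, \emph{Perfectoid spaces: a survey}, in Current developments in mathematics 2012, International Press, 2013.

\bibitem[Sch2]{Sch2} P. Scholze, \emph{On torsion in the cohomology of locally symmetric varieties}, Ann. of Math. \textbf{182} (2015).

\bibitem[Sen]{Sen} S. Sen, \emph{Continuous cohomology and $p$-adic Galois representations}, Invent. Math. \textbf{62} (1980).

\bibitem[Ser]{Ser} J.-P. Serre, \emph{Local fields}, Springer, 1979.

\bibitem[Tat]{Tat} J. Tate, \emph{$p$-divisible groups}, in Proceedings of a conference on local fields (Driebergen, 1966), Springer, 1967.

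\end{thebibliography}

\end{document}
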